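# Exact Factorization of Vector-Boson Pair Luminosities for Beams of Arbitrary Mass and Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the cross section for the fusion of two electroweak bosons factorizes without any kinematic approximation. At fixed virtualities, each luminosity is the convolution of two ordinary single-boson distributions with a kernel that we give in closed form. This includes the luminosities for helicity interference. The kernel is the same for leptons and hadrons of any mass, and no assumption on the off-shell subprocess is needed. We obtain a parton formula valid to all powers and a sharp bound on the error of the plain convolution. For the off-shell model of Kuss and Spiesberger, we reduce the luminosities to single integrals and determine their high-energy limit through the constant term.

## 1 Introduction

Vector-boson fusion probes electroweak symmetry breaking at the LHC, and it would dominate many production rates at a multi-TeV lepton collider. The effective vector boson method [1] treats the bosons as partons. The luminosity for a pair with polarizations $k,l$ and invariant mass ${\cal W}$ is approximated by

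$$
{\cal L}_{kl}(x)\simeq(f^{(1)}_k\otimes f^{(2)}_l)(x),\qquad (f\otimes g)(x)=\int_x^1\frac{dz}{z}f(z)\,g(x/z),\qquad x=\frac{{\cal W}^2}{s}. \tag{1}
$$

Kuss and Spiesberger (KS) [2] computed the luminosities for massless fermion beams with exact kinematics, building on the two-photon results of [3] and the single-boson distributions of [4]. They found that the two emissions are correlated, that interference terms survive, and that (1) can be wrong by more than a factor of two. Their luminosities are double integrals, extended to hadrons in [5] and to parity-odd terms and the axial gauge in [6]. These papers, and [7] for photons, recover a convolution only after approximating the kinematics.

Later work has followed two lines. In the first, (1) is justified and refined by expanding in transverse momenta and masses [8], most recently with distributions at next-to-leading power [9]. The single-boson distributions of a hadron are known in terms of its structure functions [10]. In the second, one gives up factorization and integrates the product of two hadronic tensors numerically [11].

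The purpose of this paper is to show that exact kinematics and factorization are compatible. The virtualities must be held fixed, and $x$ must be replaced by a variable $\xi$ of Nachtmann type. The correlation between the emissions is then carried by a third factor in the convolution, which does not depend on the beams. The result is Eq. (22), with the kernels (23).

The ideas behind the derivation are old. Laplace transforms diagonalize multiperipheral chains of scalar exchanges [12], and Lorentz harmonic analysis extends this to spin [13]. The same analysis underlies target-mass corrections [14], also for a virtual photon target [15]. Tensors are handled with the null-vector technique of [16]. To our knowledge, the factorization into the standard boson distributions, the explicit kernels, and the consequences drawn from them are new.

Section 2 sets up the formalism and section 3 derives the factorization. Section 4 gives the parton formula and the error bound. Section 5 treats the KS model, and section 6 compares with their results.

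As in [2], "exact" refers to the diagrams with one boson attached to each beam. Bremsstrahlung diagrams, which gauge invariance may require [17], and further exchanges between the beams are not included. Strong interactions within each beam are included to all orders.

## 2 General Formalism for Two-Boson Exchange

Two unpolarized beams with momenta $l_i$ and masses $m_i$ emit bosons with momenta $q_i$ and masses $M_i$. The bosons fuse into a state $\Xi$ of mass ${\cal W}$. The beam remnants are arbitrary, with $(l_i-q_i)^2\ge m_i^2$. With $Q_i^2=-q_i^2$ and $D_i=Q_i^2+M_i^2$,

$$
\sigma=\frac{\alpha^2}{2\pi^4\bar s}\int d^4q_1\,d^4q_2\,\frac{W_1^{\mu\mu'}W_2^{\nu\nu'}H_{\mu\mu'\nu\nu'}}{D_1^2D_2^2}. \tag{2}
$$

The beam tensors $W_i$ are normalized as in deep-inelastic scattering and contain the couplings in units of $e$. We take the currents to be conserved until the end of section 4. The tensor $H(q_1,q_2)$ is the squared off-shell amplitude integrated over the phase space of $\Xi$. We assume only that it is Lorentz covariant.

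We use the variables

$$
\begin{gathered}
\nu=q_1\cdot q_2=Q_1Q_2\cosh\theta,\qquad \kappa=2Q_1Q_2\sinh\theta,\\
\omega=\frac{\coth\theta-1}{2},\qquad \Omega=\sqrt{\omega(1+\omega)}=\frac{Q_1Q_2}{\kappa},\\
\bar s=2\sqrt{(l_1\cdot l_2)^2-m_1^2m_2^2},\qquad S=l_1\cdot l_2+\frac{\bar s}{2},\qquad \xi=\frac{\nu+\kappa/2}{S}.
\end{gathered} \tag{3}
$$

For massless beams $S=\bar s=s$, and $\xi$ is the variable $\hat x$ of [2].

Let $X=q/Q$, and let $e,e_x,e_y$ be an orthonormal basis orthogonal to $X$, with $e$ timelike and future-pointing. The vector $\zeta=e+e_x\cos\varphi+e_y\sin\varphi$ obeys $\zeta^2=\zeta\cdot X=0$. A beam tensor splits into parts of rank $j=0,1,2$:

$$
t_0=-W^\mu{}_\mu,\qquad t_1=i\epsilon_{\mu\nu\rho\sigma}W^{\mu\nu}X^\rho\zeta^\sigma,\qquad t_2=2W^{\mu\nu}\zeta_\mu\zeta_\nu . \tag{4}
$$

Write $t_j=\sum_{|h|\le j}t_j^h e^{ih\varphi}$. The nine numbers $t_j^h$ are equivalent to the helicity density matrix $\rho_{mm'}$. Put $\rho_T=\rho_{++}+\rho_{--}$, $\rho_{\bar T}=\rho_{++}-\rho_{--}$ and $\rho_L=\rho_{00}$. With a suitable sign convention for $\epsilon$,

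$$
t_0^0=\rho_T-\rho_L,\qquad t_1^0=\rho_{\bar T},\qquad t_2^0=\rho_T+2\rho_L . \tag{5}
$$

For the subprocess we take $e_1,e_2$ in the plane of $q_1,q_2$, with common $e_x,e_y$ (Appendix A). Rotational invariance of $H$ about the boson axis gives

$$
W_1^{\mu\mu'}W_2^{\nu\nu'}H_{\mu\mu'\nu\nu'}=2\kappa\sum_{j_1,j_2}\ \sum_{|h|\le\min(j_1,j_2)}t^{h}_{j_1}(1)\,t^{-h}_{j_2}(2)\,\sigma^h_{j_1j_2}. \tag{6}
$$

This defines 19 functions $\sigma^h_{j_1j_2}({\cal W}^2,Q_1^2,Q_2^2)$. The nine terms with $h=0$ add up to $\sum_{k,l}\rho_k\rho_l\sigma_{kl}$, where $k,l=T,\bar T,L$ and $\sigma_{kl}$ are the virtual cross sections of [2]. The others describe interference.

Each $W$ depends only on $X$ and the beam velocity $U=l/m$. Therefore

$$
t_j=w_j\left(\frac{U\cdot\zeta}{\cosh\eta}\right)^j,\qquad a\equiv\sinh\eta=-U\cdot X=\frac{Q}{2mx_B}>0, \tag{7}
$$

where $x_B$ is the Bjorken variable. With $\gamma=\coth\eta=\sqrt{1+4m^2x_B^2/Q^2}$,

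$$
w_0=3F_1-\frac{\gamma^2F_2}{2x_B},\qquad w_1=\pm\gamma F_3,\qquad w_2=\frac{\gamma^2F_2}{x_B}. \tag{8}
$$

The sign of $w_1$ depends on the convention for $F_3$.

Single-boson distributions refer to a light-like vector $n$. One sets $z=n\cdot q/n\cdot l$ and takes $e$ in the plane of $n$ and $q$. The azimuthal average of (7) is then a Legendre polynomial, and the distributions per unit $z$ and $Q^2$ are

$$
f_j(z,Q^2)=\frac{\alpha}{2\pi}\frac{Q^2}{D^2}\,z\int_{c\ge1}\frac{dx_B}{x_B^2}\,w_j\,P_j(c),\qquad c=\frac{2x_B/z-1}{\gamma}. \tag{9}
$$

As in (5), $f_T=(2f_0+f_2)/3$, $f_{\bar T}=f_1$ and $f_L=(f_2-f_0)/3$. The function $f_T$ is the integrand of the formula of [10], including its mass terms.

For a massless fermion with couplings $g_V,g_A$, one finds $f_k=\frac{\alpha}{2\pi}\frac{Q^2}{D^2}c_k\,p_k(z)$. Here $c_T=c_L=g_V^2+g_A^2$, $c_{\bar T}=\pm2g_Vg_A$, and

$$
p_T=\frac{1+(1-z)^2}{z},\qquad p_{\bar T}=2-z,\qquad p_L=\frac{2(1-z)}{z}. \tag{10}
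$$

## 3 The Exact Luminosities

We first take $m_i>0$ and smooth $w_j$ with compact support in $\eta>0$. Let $\cosh Y=U_1\cdot U_2$, so that $\bar s=2m_1m_2\sinh Y$ and $S=m_1m_2e^Y$.

The first step is to integrate over the beams at fixed boson momenta. Define $dX=2\delta(X^2+1)\,d^4X$ and $dU=2\delta_+(U^2-1)\,d^4U$. Appendix A shows that, for any Lorentz-invariant $G$,

$$
\sinh Y\int dX_1dX_2\,\delta(X_1\cdot X_2-\cosh\theta)\,G=\sinh\theta\int dU_1dU_2\,\delta(U_1\cdot U_2-\cosh Y)\,G . \tag{11}
$$

On both sides $X_1+X_2$ is future timelike, as required by ${\cal W}^2>0$ and positive energy. Using $d^4q=\frac12Q^2dQ^2dX$ and $d{\cal W}^2=2Q_1Q_2\,d\cosh\theta$, Eq. (2) becomes

$$
\frac{d\sigma}{d{\cal W}^2dQ_1^2dQ_2^2}=\frac{\alpha^2\kappa\,Q_1Q_2\sinh\theta}{8\pi^4\bar s\,\sinh Y\,D_1^2D_2^2}\sum_{j_1,j_2,h}\Lambda^h_{j_1j_2}\,\sigma^h_{j_1j_2}, \tag{12}
$$

where, with $\varphi=\varphi_1-\varphi_2$,

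$$
\sum_h\Lambda^h_{j_1j_2}e^{ih\varphi}=\int dU_1dU_2\,\delta(U_1\cdot U_2-\cosh Y)\,t_{j_1}(\zeta_1)\,t_{j_2}(\zeta_2). \tag{13}
$$

The second step is the scalar version of (13). For functions $\psi_i(a_i)$ supported in $a_i>0$, Appendix A gives

$$
\int dU_1dU_2\,\delta(U_1\cdot U_2-\cosh Y)\,\psi_1\psi_2=\frac{4\pi^2}{\sinh\theta}\int da_1da_2\,\psi_1\psi_2\,(Y-\theta-\eta_1-\eta_2)_+ . \tag{14}
$$

We apply $\int_0^\infty dY e^{-NY}$ with ${\rm Re}\,N$ large. The right-hand side becomes

$$
4\pi^2E(\cosh\theta)\,\tilde\psi_1\tilde\psi_2,\qquad E(\cosh\theta)=\frac{e^{-N\theta}}{\sinh\theta},\qquad \tilde\psi=\frac1N\int da\,\psi\,e^{-N\eta}. \tag{15}
$$

The third step reduces the tensors to scalars. Let $\psi_j$ vanish near $a=0$ and solve $d^j\psi_j/da^j=w_j/\cosh^j\eta$. Then (7) reads

$$
t_j(\zeta)=\frac{d^j}{d\tau^j}\,\psi_j\big(-U\cdot(X-\tau\zeta)\big)\Big|_{\tau=0}. \tag{16}
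$$

Since $\zeta^2=\zeta\cdot X=0$, the shifted vector still has square $-1$. Equation (14) therefore holds for the shifted vectors, with $\cosh\theta$ replaced by

$$
C(\tau_1,\tau_2)=(X_1-\tau_1\zeta_1)\cdot(X_2-\tau_2\zeta_2)=\cosh\theta-(\tau_1+\tau_2)\sinh\theta+\tau_1\tau_2(\cosh\theta-\cos\varphi). \tag{17}
$$

The domain of integration in (13) is compact (Appendix A), so the $\tau$-derivatives may be taken outside the integral. In (15) they act on $E$ alone. The beams enter only through $\tilde\psi_{j_1}$ and $\tilde\psi_{j_2}$.

It remains to relate $\tilde\psi_j$ to $f_j$. With $z=(Q/m)e^{-y}$, Eq. (9) takes the form

$$
f_j=\frac{\alpha}{2\pi}\frac{Q^2}{D^2}\frac{2mz}{Q}\,g_j(y),\qquad g_j(y)=\int_{\eta\le y}da\,w_j\,P_j\!\left(\frac{e^y-a}{\cosh\eta}\right). \tag{18}
$$

Integration by parts, carried out in Appendix B, yields

$$
\tilde g_j\equiv\int dy\,e^{-Ny}g_j(y)=(N+1)_j\,\tilde\psi_j,\qquad (N+1)_j=(N+1)\cdots(N+j). \tag{19}
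$$

The factor $(N+1)_j$ does not depend on the beam mass. This is why one kernel serves for all beams. We obtain

$$
\int_0^\infty dY\,e^{-NY}\sinh\theta\,\Lambda^h_{j_1j_2}=4\pi^2e^{-N\theta}\,\tilde g_{j_1}\tilde g_{j_2}\tilde K^h_{j_1j_2}, \tag{20}
$$

with

$$
\sum_h\tilde K^h_{j_1j_2}e^{ih\varphi}=\frac{\partial_{\tau_1}^{j_1}\partial_{\tau_2}^{j_2}E\big(C(\tau_1,\tau_2)\big)\big|_{\tau_1=\tau_2=0}}{(N+1)_{j_1}(N+1)_{j_2}\,E(\cosh\theta)}. \tag{21}
$$

Define $K(z)$ by $\tilde K(N)=\int_0^1dz\,z^{N-2}K(z)$. Because $\xi=(Q_1Q_2/m_1m_2)\,e^{\theta-Y}$, a Laplace convolution in $Y$ is a Mellin convolution in $\xi$. Inverting (20) and using (18) gives

$$
\sinh\theta\,\Lambda^h_{j_1j_2}=\frac{4\pi^4D_1^2D_2^2}{\alpha^2m_1m_2Q_1Q_2}\,\frac{(f_{j_1}\otimes f_{j_2}\otimes K^h_{j_1j_2})(\xi)}{\xi}.
$$

Inserting this into (12), we arrive at our main result:

$$
\boxed{\ \frac{d\sigma}{d{\cal W}^2dQ_1^2dQ_2^2}=\frac{\kappa}{\xi\,\bar s^2}\sum_{j_1,j_2,h}\Big(f^{(1)}_{j_1}\otimes f^{(2)}_{j_2}\otimes K^h_{j_1j_2}\Big)(\xi)\ \sigma^h_{j_1j_2}\ } \tag{22}
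$$

The convolution is taken at fixed $Q_1^2$, $Q_2^2$ and $\omega$.

The derivatives in (21) are evaluated in Appendix B. The kernels are symmetric in $j_1,j_2$ and even in $h$. With $A=1/(N+1)$ and $B=1/(N+2)$,

$$
\begin{aligned}
\tilde K^0_{00}&=1,\qquad \tilde K^0_{10}=1+2\omega A,\qquad \tilde K^0_{20}=1+6\omega A+12\omega^2AB,\\
\tilde K^0_{11}&=1+4\omega A+4\omega(1+2\omega)A^2,\\
\tilde K^0_{21}&=1+4\omega(2A+3A^2)+36\omega^2A^2(1+B)+72\omega^3A^2B,\\
\tilde K^0_{22}&=1+12\omega(A+3A^2)+24\omega^2A^2(1+2B)(4+3B)\\
&\qquad+432\omega^3A^2B(1+2B)+864\omega^4A^2B^2,\\
\tilde K^1_{11}&=\Omega A\,\tilde K^0_{10},\qquad \tilde K^1_{21}=2\Omega A\,\tilde K^0_{20},\qquad \tilde K^2_{22}=2\Omega^2AB\,\tilde K^0_{20},\\
\tilde K^1_{22}&=4\Omega\left[A+2\omega A^2(5+4B)+48\omega^2A^2B(1+B)+96\omega^3A^2B^2\right].
\end{aligned} \tag{23}
$$

To pass to $z$-space, use $AB=A-B$ and

$$
1\to\delta(1-z),\qquad A\to z^2,\qquad B\to z^3,\qquad A^2\to z^2\ln\frac1z,\qquad B^2\to z^3\ln\frac1z .
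$$

The restrictions made at the start can now be lifted. At fixed $Y$ only $\eta_i\le Y$ contributes, so compact support costs nothing. Both sides of (22) are linear in each $w_j$, and elastic $\delta$-function terms follow as limits of smooth ones. Massless beams follow from $m_i\to0$ at fixed structure functions, since (2), (3) and (9) are continuous in this limit.

## 4 Convolutions of Single-Boson Distributions

At fixed virtualities, $d{\cal W}^2=S\,d\xi/(1+\omega)$ and $\kappa=\xi S/(1+\omega)$. Integrating (22) therefore gives a parton formula,

$$
\sigma=\frac{S^2}{\bar s^2}\sum_{j_1,j_2}\int dQ_1^2dQ_2^2\int dz_1dz_2\ f^{(1)}_{j_1}(z_1,Q_1^2)\,f^{(2)}_{j_2}(z_2,Q_2^2)\ \hat\sigma_{j_1j_2}(z_1z_2S,Q_1^2,Q_2^2), \tag{24}
$$

where

$$
\hat\sigma_{j_1j_2}(\hat s,Q_1^2,Q_2^2)=\sum_h\int_0^1dz\left[\frac{K^h_{j_1j_2}(z,\omega)}{(1+\omega)^2}\,\sigma^h_{j_1j_2}\right]_{\nu+\kappa/2=z\hat s} \tag{25}
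$$

and the integrand vanishes below threshold. All interference terms and power corrections have been absorbed into nine functions $\hat\sigma_{j_1j_2}$. They can be computed once for a given subprocess and then used for any pair of beams.

Moments of $\bar s^2\sigma$ in $S$ turn (24) into a product under the $Q_i^2$ integrals. With $\xi_B=2x_B/(1+\gamma)$, the $z$-integration in (9) gives

$$
\int_0^1dz\,z^{N-2}f_j=\frac{\alpha}{2\pi}\frac{Q^2}{D^2}\int\frac{dx_B}{x_B^2}\,\frac{w_j\,\xi_B^N\,n_j}{N(N-1)\cdots(N-j)}, \tag{26}
$$

where $n_0=1$, $n_1=N+1/\gamma$ and $n_2=N^2-1+3N/\gamma+3/\gamma^2$. For $j=1,2$ these are, up to normalization, the Nachtmann moments [14] of $F_3$ and $F_2$ of order $N-1$.

We can also bound the error made by dropping the kernel. Positivity of the density matrix gives $|w_0|,|w_1|\le w_2$. Since $1\le P_1(c)\le P_2(c)$ for $c\ge1$, it follows that $|f_j|\le f_2$. Furthermore,

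$$
z^2P_2(c)=\frac{3(2x_B-z)^2-\gamma^2z^2}{2\gamma^2}
$$

is positive and decreasing in $z$ on the support of (9). Hence $zf_2(z)$ is non-increasing. The same then holds for $\xi\Phi(\xi)$, where $\Phi=f_2^{(1)}\otimes f_2^{(2)}$, so that $\Phi(\xi/z)\le z\,\Phi(\xi)$.

All coefficients in (23) are positive, and so $K^h_{j_1j_2}-\delta_{h0}\,\delta(1-z)\ge0$. Combining these facts,

$$
\left|f_{j_1}\otimes f_{j_2}\otimes K^h_{j_1j_2}-\delta_{h0}\,f_{j_1}\otimes f_{j_2}\right|(\xi)\le\left[\tilde K^h_{j_1j_2}(N=2)-\delta_{h0}\right]\Phi(\xi). \tag{27}
$$

For each $h$ the constant is largest at $j_1=j_2=2$, where

$$
\tilde K^0_{22}(2)=(1+\omega)^2(1+6\omega+6\omega^2),\qquad \tilde K^1_{22}(2)=\tfrac43\Omega(1+\omega)^2(1+2\omega),\qquad \tilde K^2_{22}(2)=\tfrac16\Omega^2(1+\omega)^2 . \tag{28}
$$

These three constants cannot be lowered. For massless fermions and $\xi\to0$, the double pole at $N=2$ dominates and (27) is saturated.

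Since $\kappa\ge{\cal W}^2$, we have $\omega\le\Omega^2\le Q_1^2Q_2^2/{\cal W}^4$. The plain convolution in $\xi$ thus becomes exact when *either* virtuality goes to zero, whatever the value of the other.

The derivation of (22) used only covariance, which allows two extensions. For $\gamma$–$Z$ interference one replaces $D^2$ by $D_\gamma D_Z$ and uses the mixed structure functions. If a current is not conserved, $W^{\mu\nu}$ also has components along $X$. These are further fields of the form (7) with $j=0$ and $j=1$. They carry their own propagator factors and have the same kernels.

## 5 Beyond the Leading Logarithmic Approximation

We now specialize to massless fermions and the off-shell model of [2]. It equates $\kappa\sigma_{kl}$ with its on-shell value, multiplied by $M_i^2/Q_i^2$ for each longitudinal boson.

Put $\beta_i=Q_i^2/{\cal W}^2$ and $\mu_i=M_i^2/{\cal W}^2$, and let $\kappa_0$ be the on-shell value of $\kappa$. The diagonal KS luminosities are

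$$
{\cal L}_{kl}=\left(\frac{\alpha}{2\pi}\right)^2c_kc_l\,\frac{\kappa_0}{{\cal W}^2}\,L_{kl},\qquad L_{kl}=x\int d\beta_1d\beta_2\,\chi_k(\beta_1)\,\chi_l(\beta_2)\,J_{kl}, \tag{29}
$$

with $\chi_T=\chi_{\bar T}=\beta/(\beta+\mu)^2$ and $\chi_L=\mu/(\beta+\mu)^2$.

By (22), $\xi J_{kl}=\sum_{n=0}^4\omega^n\,\Phi^{(n)}_{kl}(\xi)$ and $\Phi^{(0)}_{kl}=p_k\otimes p_l$. Each $\Phi^{(n)}_{kl}$ is an elementary function, read off from (23) with the combinations given below (9).

The square root in $\kappa$ is removed by the substitution

$$
\beta_1=u(1+v),\qquad \beta_2=v(1+u),\qquad u,v\ge0 . \tag{30}
$$

Both the Jacobian and $\kappa/{\cal W}^2$ equal $1+u+v$. Moreover, $\omega=uv/(1+u+v)$ and $\xi=xr$ with $r=(1+u)(1+v)$. Taking $r$ and $\lambda=1+v$ as variables, we find for arbitrary boson masses

$$
\begin{aligned}
L_{kl}(x)&=\sum_{n=0}^4\int_1^{1/x}\frac{dr}{r}\,\Phi^{(n)}_{kl}(xr)\,C^{(n)}_{kl}(r),\\
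C^{(n)}_{kl}(r)&=\int_1^r\frac{d\lambda}{\lambda}\left(\lambda+\frac r\lambda-1\right)\omega^n\,\chi_k(r-\lambda)\,\chi_l\!\left(r-\frac r\lambda\right),
\end{aligned} \tag{31}
$$

where $\omega=r\lambda/(\lambda^2-\lambda+r)-1$. The $\lambda$-integrand is rational, so $C^{(n)}_{kl}$ consists of rational functions, logarithms and arctangents. Only one integration remains. The interference terms reduce in the same way, because $\Omega^2$ and $\Omega M_1M_2/(Q_1Q_2)$ are also rational in $\lambda$.

Now let $\mu_1\sim\mu_2\sim\mu\to0$ at fixed $0<x<1$. Extended by zero to $\xi>1$, the function $J_{kl}(\beta_1,\beta_2)$ is Lipschitz, has compact support, and is smooth near the origin.

On a Lipschitz function of one variable with compact support, $\chi_L$ acts as evaluation at $\beta=0$. Likewise $\chi_T$ acts as $1/\beta$ restricted to $\beta>\varepsilon$, where $\ln\varepsilon=1+\ln\mu$. In both cases the error is $O(\mu\ln\mu)$. Subtracting from $J_{kl}$ its values on the two axes, with smooth cutoffs, leaves a remainder $O(\beta_1\beta_2)$. The replacements can therefore be made in both variables, with total error $O(\mu\ln^2\mu)$.

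For two transverse bosons we use $\beta_1\beta_2=ruv$ and $1+u+v=r-uv$ to obtain

$$
L_{kl}=\int_{\beta_i>\varepsilon_i}\frac{du\,dv}{r\,uv}\,\Phi^{(0)}_{kl}(xr)+\int\frac{du\,dv}{r^2}\Big[\sum_{n\ge1}\omega^{n-1}\Phi^{(n)}_{kl}-\Phi^{(0)}_{kl}\Big](xr)+O(\mu\ln^2\mu). \tag{32}
$$

The second integral needs no cutoff. In the first we change the cuts to $u>\varepsilon_1$ and $v>\varepsilon_2$. This separates two strips of logarithmic widths $\ln(1+v)$ and $\ln(1+u)$. Each strip contributes $\int_1^{1/x}dr\,\Phi^{(0)}_{kl}(xr)\ln r/[r(r-1)]$.

What remains is the convolution of two functions $\int_{\varepsilon}du\,p_k(z(1+u))/[u(1+u)]$. Their limits for small $\varepsilon$, together with the longitudinal distribution, are

$$
\begin{aligned}
{\cal F}_T(z)&=p_T(z)\left[\ln\frac{(1-z){\cal W}^2}{M^2}-1\right]-\frac{2(1-z)}{z}-z\ln z,\\
{\cal F}_{\bar T}(z)&=p_{\bar T}(z)\left[\ln\frac{(1-z){\cal W}^2}{M^2}-1\right]+z\ln z,\qquad {\cal F}_L(z)=p_L(z).
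\end{aligned} \tag{33}
$$

A longitudinal boson sets $u$ or $v$ to zero, and then neither the strips nor the second integral arise. For all nine diagonal polarizations we thus have

$$
L_{kl}(x)=({\cal F}^{(1)}_k\otimes{\cal F}^{(2)}_l)(x)+\Delta_{kl}(x)+O(\mu\ln^2\mu). \tag{34}
$$

Here $\Delta_{kl}=0$ if $k$ or $l$ is $L$. Otherwise it is the mass-independent function

$$
\Delta_{kl}(x)=\int_1^{1/x}\frac{dr}{r^2}\left[\frac{r+1}{r-1}\,\ln r\ \Phi^{(0)}_{kl}(xr)+\sum_{n=1}^4I_{n-1}(r)\,\Phi^{(n)}_{kl}(xr)\right], \tag{35}
$$

where the integrals $I_n(r)=\int_1^r\omega^n\,d\lambda/\lambda$ are elementary.

In this model, a plain convolution therefore reproduces every logarithm at leading power. The argument of the logarithm, which the leading approximation leaves open, is fixed by (33). Unlike (22), these subleading terms depend on the off-shell model.

## 6 Comparison with Earlier Results

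The functions $J_{pol}$ of [2] were obtained by direct integration in Breit frames, and so provide an independent check of (23). For massless fermions the reduced distributions are $p_j=zP_j(2/z-1)$, with moments $(N+1)_j/[N(N-1)\cdots(N-j)]$. The interference terms of [2] correspond to the kernels as follows:

| Function in [2] | Kernel |
|---|---|
| $J_{\bar TL\bar TL}$ | $4K^1_{11}$ |
| $J_{TLTL}$ | $K^1_{22}$ |
| $J_{TTTT}$ | $2K^2_{22}$ |

For example, $\int_0^1d\xi\,\xi^{N-1}J_{\bar TL\bar TL}=4\Omega(N+\coth\theta)/[N^2(N-1)^2]$. Summing the residues gives

$$
J_{\bar TL\bar TL}=\frac{8Q_1Q_2}{\kappa^2}\left[(s+\nu)\ln\frac1\xi-\frac\nu\xi+2\nu-s+\frac\kappa2\right], \tag{36}
$$

which is the expression in [2]. The same calculation reproduces their $J_{\bar T\bar T}$. For their other five functions we have compared the coefficients of $\ln(1/\xi)$, which come from the double poles, and find agreement.

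Equation (34) also shows why the convolution examined in [2] overestimates the transverse luminosities. The transverse distributions of [4] are proportional to

$$
\int_0^{s(1-z)}dQ^2\,\frac{Q^2}{D^2}\,\frac{z}{z'}\,p_k(z'),\qquad z'=z+\frac{Q^2}{s}.
$$

Substituting $Q^2=zsu$ shows that their high-energy limit is (33) with ${\cal W}^2$ replaced by $zs$. In the KS convolution this scale equals ${\cal W}^2$ for the second boson, but ${\cal W}^2/z_2$ for the first. For transverse $k$, up to power corrections,

$$
L^{\rm conv}_{kl}-L_{kl}=p_k\otimes\big[\ln(1/z)\,{\cal F}_l^{(2)}\big]-\Delta_{kl}. \tag{37}
$$

For $TT$ the right-hand side contains the single logarithm $\frac12\ln(1/x)\,(p_T\otimes p_T)(x)\ln({\cal W}^2/M_2^2)$. The ratio of the two luminosities therefore approaches one only as

$$
1+\frac{\ln(1/x)}{2\ln({\cal W}^2/M_1^2)} .
$$

For $W^+W^-$ at $x=0.01$, this expression is about 2.3 at $\sqrt s=2$ TeV and 1.7 at 4 TeV. The ratios reported in [2] are 2.4 and 1.6. The logarithms are small at these points, so the agreement is only indicative. Kuss [5] noted that the scale ${\cal W}^2$ used in earlier work is a very good choice, and (34) accounts for this.

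## 7 Conclusion

The correlated emission of two vector bosons is described exactly by the ordinary single-boson distributions and the kernels (23). The result holds for all energies and virtualities, for unpolarized leptons and hadrons of any mass, and for any off-shell subprocess. It includes all interference terms and reduces to the luminosities of [2] for massless fermions. The observation of [2] that a convolution in ${\cal W}^2/s$ is only approximate remains true. Exact factorization requires the variable $\xi$ and the additional kernel.

Cuts on the virtualities, on the remnant masses, and on invariants formed from $q_1$, $q_2$ and the momenta in $\Xi$ can be included without changing the kernels. Laboratory-frame cuts on $\Xi$ are not covered. The off-shell cross sections remain an input, and contributions other than two-boson exchange have to be added separately.

## Appendix A: Reference Frames and Phase Space

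### A.1 Frame of the boson pair

We choose

$$
X_{1,2}=\left(\sinh\tfrac\theta2;\,0,0,\pm\cosh\tfrac\theta2\right),\qquad e_{1,2}=\left(\cosh\tfrac\theta2;\,0,0,\pm\sinh\tfrac\theta2\right).
$$

Then $\zeta_1\cdot X_2=\zeta_2\cdot X_1=\sinh\theta$ and $\zeta_1\cdot\zeta_2=\cosh\theta-\cos\varphi$, which gives (17).

In this frame, the conditions $U_i\cdot X_i<0$ say that the beam velocities have $z$-components above $\tanh\frac\theta2$ and below $-\tanh\frac\theta2$, respectively. Hence $U_1\cdot U_2\ge U_1^0U_2^0\tanh^2\frac\theta2$. The domain in (13) is therefore compact, locally uniformly in $X_1,X_2$.

### A.2 Derivation of (11)

Fix $U_1,U_2$ and resolve the $X_k$ into components in and orthogonal to their plane. In the plane, each $X_k$ contributes $d(U_1\cdot X_k)\,d(U_2\cdot X_k)/\sinh Y$. For the transverse parts $\mathbf x_k$, integrating over the overall azimuth and summing over the two mirror configurations gives

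$$
d^2\mathbf x_1\,d^2\mathbf x_2=\frac{\pi\,d\mathbf x_1^2\,d\mathbf x_2^2\,d(\mathbf x_1\cdot\mathbf x_2)}{|\mathbf x_1\times\mathbf x_2|}.
$$

Here $|\mathbf x_1\times\mathbf x_2|=\sqrt{-\Gamma}/\sinh Y$, where $\Gamma$ is the Gram determinant of the four vectors. The left-hand side of (11) thus equals

$$
4\pi\int\prod_{i,k}d(U_i\cdot X_k)\,\frac{\bar G}{\sqrt{-\Gamma}},
$$

with $\bar G$ the mirror average of $G$.

The vectors $X_1,X_2$ also span a timelike plane, so the same steps apply to the right-hand side with $\sinh\theta$ in place of $\sinh Y$. On both sides the time orientation imposes $U_1\cdot(X_1+X_2)>0$. The two integrals are therefore identical.

### A.3 Derivation of (14)

We evaluate the left-hand side of (11) for $G=\psi_1\psi_2$, and define $\sinh\eta_{12}=U_1\cdot X_2$.

In the rest frame of $U_2$ one has $dX_2=\cosh^2\eta_2\,d\eta_2\,d^2\hat n$. Trading the polar angle for $\eta_{12}$ gives

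$$
dX_2=\frac{2\pi}{\sinh Y}\cosh\eta_{12}\,d\eta_{12}\,da_2,\qquad -(Y+\eta_2)\le\eta_{12}\le Y-\eta_2 .
$$

In the rest frame of $U_1$, the product $X_1\cdot X_2$ is linear in the cosine of the relative angle. It ranges from $-\cosh(\eta_{12}+\eta_1)$ to $\cosh(\eta_{12}-\eta_1)$. A positive time component of $X_1+X_2$ requires $\eta_{12}>\eta_1$. Hence

$$
\int dX_1\,\delta(X_1\cdot X_2-\cosh\theta)\,\psi_1=\frac{2\pi}{\cosh\eta_{12}}\int_{\eta_1\le\eta_{12}-\theta}da_1\,\psi_1 .
$$

The factors $\cosh\eta_{12}$ cancel. The integral over $\eta_{12}$ then gives $(Y-\theta-\eta_1-\eta_2)_+$, and (11) yields (14).

## Appendix B: Evaluation of the Kernels

### B.1 Derivation of (19)

From (18),

$$
\tilde g_j=\int da\,\frac{d^j\psi_j}{da^j}\,k_j(a),\qquad k_j(a)=\int_\eta^\infty dy\,e^{-Ny}\cosh^j\eta\ P_j\!\left(\frac{e^y-a}{\cosh\eta}\right).
$$

Using $e^\eta-a=\cosh\eta=da/d\eta$, we find

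$$
k_0=\frac{e^{-N\eta}}{N},\qquad -k_1'=\left(1+\frac1N\right)e^{-N\eta},
$$

$$
-k_2'=e^{-N\eta}\cosh\eta+\int_\eta^\infty dy\,e^{-Ny}(3e^y-2a),\qquad k_2''=\left(N+3+\frac2N\right)e^{-N\eta}.
$$

In each case $(-d/da)^jk_j=(N+1)_j\,e^{-N\eta}/N$. The function $\psi_j$ vanishes near $a=0$ and grows at most polynomially. For large ${\rm Re}\,N$, integrating by parts $j$ times therefore produces no boundary terms, and (19) follows.

### B.2 Derivation of (23)

Define $d_n=(-\sinh\theta)^nE^{(n)}/E$, where $E^{(n)}$ is the $n$-th derivative with respect to $\cosh\theta$. Then $d_0=1$ and

$$
d_{n+1}=[N+(n+1)(1+2\omega)]\,d_n+2\omega(1+\omega)\,\partial_\omega d_n .
$$

This recursion gives

$$
\begin{aligned}
d_1&=N+1+2\omega,\\
d_2&=(N+1)_2+6\omega(N+2)+12\omega^2,\\
d_3&=(N+1)_3+12\omega(N+2)_2+60\omega^2(N+3)+120\omega^3,\\
d_4&=(N+1)_4+20\omega(N+2)_3+180\omega^2(N+3)_2+840\omega^3(N+4)+1680\omega^4 .
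\end{aligned}
$$

Let $b=(\cosh\theta-\cos\varphi)/\sinh\theta=1+2\omega-2\Omega\cos\varphi$. By (17), the numerator of (21) divided by $E$ is

$$
\sum_kk!\binom{j_1}{k}\binom{j_2}{k}(-b)^k\,d_{j_1+j_2-k}.
$$

For $j_2=0$ this equals $d_{j_1}$. For $(j_1,j_2)=(1,1)$, $(2,1)$ and $(2,2)$ it equals

$$
d_2-b\,d_1,\qquad d_3-2b\,d_2,\qquad d_4-4b\,d_3+2b^2d_2,
$$

respectively. Dividing by $(N+1)_{j_1}(N+1)_{j_2}$ and collecting the coefficients of $e^{ih\varphi}$ gives (23).
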